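\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\title{Small eigenvalues of the magnetic Hodge Laplacian on every closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egidi, Gittins, Habib and Peyerimhoff showed that the diamagnetic inequality can fail for the magnetic Hodge Laplacian. We prove that on every closed oriented Riemannian $n$-manifold a single magnetic potential makes any given number of eigenvalues arbitrarily small in all degrees $1\le p\le n-1$. We also find the critical Lebesgue exponent of the potential for this effect, and the exact infimum of the Dirichlet eigenvalues of a ball.
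\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $(M^n,g)$ be a compact connected oriented Riemannian manifold with $n\ge2$. A smooth real $1$-form $\alpha\in\Omega^1(M)$, the \emph{magnetic potential}, determines the operators $d^\alpha=d+i\alpha\wedge$ and $\delta^\alpha=\delta-i\alpha\lrcorner$ on complex differential forms. Egidi, Gittins, Habib and Peyerimhoff \cite{EGHP} introduced the \emph{magnetic Hodge Laplacian}
$$\Delta^\alpha=d^\alpha\delta^\alpha+\delta^\alpha d^\alpha .$$
We write $0\le\lambda^\alpha_{1,p}(M)\le\lambda^\alpha_{2,p}(M)\le\dots$ for its eigenvalues on $p$-forms, with the Dirichlet condition if $\partial M\ne\emptyset$. We omit $\alpha$ when it is zero. The \emph{diamagnetic inequality}
\begin{equation}\label{eq:dia}
\lambda^\alpha_{1,p}(M)\ge\lambda_{1,p}(M)
\end{equation}
is classical for $p=0$. It was discovered in \cite{EGHP} that it can fail for forms, for instance for $1$-forms on the round $\Sph^3$. The argument there is perturbative and needs $\lambda_{1,p}(M)$ to be a multiple eigenvalue. It leaves open on which manifolds \eqref{eq:dia} fails, and whether some weaker lower bound independent of $\alpha$ survives.

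\medskip

We answer both questions for closed manifolds. Our results are as follows.
\begin{itemize}
\item[(a)] On every closed $(M^n,g)$ we have
$$\inf_{\alpha\in\Omega^1(M)}\lambda^\alpha_{j,p}(M)=0\qquad\text{for all } j\ge1 \text{ and } 1\le p\le n-1,$$
and the same potentials serve for all these degrees (see Theorem \ref{thm:main}). Thus \eqref{eq:dia} holds for all $\alpha$ only when its right-hand side is zero (see Corollary \ref{cor:dia}).
\item[(b)] The potentials in (a) can be taken arbitrarily small in $L^q$ if $q<2\min(p,n-p)$. For larger $q$ the eigenvalues are continuous at $\alpha=0$ in $L^q$, and this remains true at the critical exponent if $2\le p\le n-2$ (see Theorem \ref{thm:Lq}).
\item[(c)] On a Euclidean ball of radius $R$, the infimum in (a) equals $(n-2p)^2/(4R^2)$. A similar formula holds for spherical caps (see Theorem \ref{thm:ball}).
\item[(d)] The main step towards (a) is geometric. We show that $M$ contains closed immersed submanifolds of every dimension, with framed normal bundle, whose mean curvature and normal connection form are arbitrarily small in quadratic mean (see Theorem \ref{thm:almostmin}).
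\end{itemize}

\section{Review of the diamagnetic inequality for differential forms}

We first fix notation and recall what is known. Vectors and $1$-forms are identified by the metric, and $\wedge$ and $\lrcorner$ are extended complex bilinearly. Integrals are taken with respect to Riemannian volume. We set $D^\alpha=d^\alpha+\delta^\alpha$ and $D=d+\delta$. For a $p$-form $\omega$ we have
\begin{equation}\label{eq:pointwise}
|D^\alpha\omega|^2=|d^\alpha\omega|^2+|\delta^\alpha\omega|^2,\qquad |D^\alpha\omega-D\omega|=|\alpha|\,|\omega| .
\end{equation}
The eigenvalues are given by the min-max principle for
$$\mathcal R^\alpha(\omega)=\|D^\alpha\omega\|_2^2\,/\,\|\omega\|_2^2 .$$
Complex conjugation and the Hodge star operator \cite[Cor.~3.2]{EGHP} give
\begin{equation}\label{eq:sym}
\lambda^{-\alpha}_{j,p}(M)=\lambda^\alpha_{j,p}(M)=\lambda^\alpha_{j,n-p}(M).
\end{equation}

The result that we improve is the following.

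\begin{theorem}[{\cite[Subsection 4.3]{EGHP}}]\label{thm:old}
Let $M$ be closed, $\xi\in\Omega^1(M)$, and let $\omega$ be a complex eigenform for $\lambda_{1,p}(M)$ with $\|\omega\|_2=1$. Then
$$\lambda^{t\xi}_{1,p}(M)\le\lambda_{1,p}(M)+2t\,\mathrm{Im}\int_M\langle\mathcal L_\xi\omega,\omega\rangle+t^2\|\xi\|_\infty^2 .$$
If $\xi$ is Killing and $\mathcal L_\xi$ does not vanish on the first eigenspace, then \eqref{eq:dia} fails for $\alpha=t\xi$ and small $t>0$.
\end{theorem}

When $\lambda_{1,p}(M)$ is simple, the linear term vanishes for every $\xi$, and Theorem \ref{thm:old} gives no decrease. Chakradhar, Gittins, Habib and Peyerimhoff \cite{CGHP} later proved the analogous perturbative estimate for the magnetic Steklov operator on forms, and computed spectra on certain spheres and balls. In such symmetric cases one can also follow large values of $t$.

\begin{example}[Unit sphere $\Sph^3$]
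The coclosed orthonormal frame $Y_2,Y_3,Y_4$ of \cite[Appendix A]{EGHP} satisfies $dY_3=-2Y_2\wedge Y_4$ and $dY_4=2Y_2\wedge Y_3$. For $\alpha=tY_2$ and $\omega=Y_3-iY_4$ we get $d^\alpha\omega=i(t-2)Y_2\wedge\omega$ and $\delta^\alpha\omega=0$. Hence $\lambda^\alpha_{1,1}(\Sph^3)\le(t-2)^2$.
\end{example}

\section{Forms concentrating along submanifolds}

In this section, we use a strong magnetic field to confine a $p$-form near a submanifold of codimension $2p$. The transversal profile is the usual Gaussian of the lowest Landau level (compare \cite{AC}). For a relation between $U(1)$-connections and minimal submanifolds of codimension two in a nonlinear setting, see Pigati--Stern \cite{PS}.

A \emph{framed immersion} is an immersion $f:\Sigma^k\to M$ together with a global orthonormal frame $\nu_1,\dots,\nu_{n-k}$ of its normal bundle. With a local orthonormal tangent frame $e_1,\dots,e_k$, we put
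\begin{equation}\label{eq:Hkappa}
H=\sum_l(\nabla_{e_l}e_l)^\perp=-\sum_{l,a}\langle\nabla_{e_l}\nu_a,e_l\rangle\nu_a,\qquad
\kappa^2=\sum_{l,a,b}\langle\nabla_{e_l}\nu_a,\nu_b\rangle^2 .
\end{equation}
For $k=0$ both quantities vanish, and $\Sigma$ carries the counting measure.

\begin{proposition}\label{prop:tube}
Let $1\le p\le n/2$ and let $f$ be a framed immersion of $\Sigma^{n-2p}$ into the interior of $M$. Let $u\in C_c^\infty(\Sigma,\RR)$ be non-zero, assume that $f$ is injective on $\supp u$, and let $V$ be a neighbourhood of $f(\supp u)$. Then there are potentials $\alpha_t$ and $p$-forms $\omega_t$, supported in $V$, such that
\begin{equation}\label{eq:tube}
\limsup_{t\to\infty}\mathcal R^{\alpha_t}(\omega_t)\le
\frac{\int_\Sigma\big(|du|^2+(\frac14|H|^2+C_n\kappa^2)u^2\big)}{\int_\Sigma u^2},
\end{equation}
where $C_n$ depends only on $n$. Either one of the following can be arranged:
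\begin{itemize}
\item[(i)] $\alpha_t=t\xi$ for a fixed $\xi\in\Omega^1(M)$;
\item[(ii)] $\|\alpha_t\|_q\to0$ for all $1\le q<2p$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $(x,y)\mapsto\exp_{f(x)}(\sum_ay_a\nu_a(x))$ is a local diffeomorphism along $y=0$ and is injective on $\supp u\times\{0\}$. Hence it embeds $\Sigma'\times\{|y|<5\rho_0\}$ into $V$, for some neighbourhood $\Sigma'$ of $\supp u$ and some $\rho_0>0$. Along $\Sigma'$ we have $\grad y_a=\nu_a$. Since $y_a$ is linear on normal geodesics, we also have $\Hess y_a(\nu_b,\nu_c)=0$ there. By the symmetry of the Hessian,
\begin{equation}\label{eq:fermi}
\nabla_{\nu_b}dy_a=\sum_l\langle\nabla_{e_l}\nu_a,\nu_b\rangle e_l\ \text{ on }\Sigma',\qquad
g(dy_a,dy_b)=\delta_{ab}+O(|y|^2).
\end{equation}
Put $z_j=y_{2j-1}+iy_{2j}$ and
\begin{gather*}
\Theta=2^{-p/2}dz_1\wedge\dots\wedge dz_p,\qquad \theta=\sum_j\bar z_j\,dz_j,\\
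\xi_0=\sum_j(y_{2j}\,dy_{2j-1}-y_{2j-1}\,dy_{2j}),\qquad
\beta=u(x)\Big(1+\frac12\sum_a\langle H,\nu_a\rangle(x)\,y_a\Big)\Theta .
\end{gather*}
The function $G=e^{-t|y|^2/2}$ satisfies $d\log G+it\xi_0=-t\theta$. Therefore
$$d^{t\xi_0}(G\beta)=G(d\beta-t\theta\wedge\beta),\qquad
\delta^{t\xi_0}(G\beta)=G(\delta\beta+t\theta\lrcorner\beta).$$
Clearly $\theta\wedge\beta=0$. By \eqref{eq:fermi}, the bilinear products $g(dz_j,dz_l)$ are $O(|y|^2)$, so $\theta\lrcorner\beta=O(|y|^3)$. Thus
\begin{equation}\label{eq:gauss}
D^{t\xi_0}(G\beta)=G\,\big(D\beta+O(t|y|^3)\big).
\end{equation}

Next we compute $D\beta$ along $\Sigma'$. There $|\Theta|=1$ and $e_l\lrcorner\Theta=0$. Differentiating the last identity along $e_l$ gives $-\sum_le_l\lrcorner\nabla_{e_l}\Theta=H\lrcorner\Theta$. Hence
$$\delta\Theta=H\lrcorner\Theta+\Xi,\qquad \Xi=-\sum_b\nu_b\lrcorner\nabla_{\nu_b}\Theta .$$
By \eqref{eq:fermi}, $|\Xi|^2\le C_n\kappa^2$, and each term of $\Xi$ has one tangential factor. So $\Xi$ is orthogonal to $H\lrcorner\Theta$. Along $\Sigma'$ we obtain
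$$d\beta=du\wedge\Theta+\tfrac12u\,H\wedge\Theta,\qquad \delta\beta=\tfrac12u\,H\lrcorner\Theta+u\,\Xi .$$
As $H$ is real and normal, $|H\wedge\Theta|^2=|H\lrcorner\Theta|^2=\frac12|H|^2$, and so
\begin{equation}\label{eq:Dbeta}
|D\beta|^2=|du|^2+\big(\tfrac14|H|^2+|\Xi|^2\big)u^2\quad\text{on }\Sigma'.
\end{equation}

Finally we cut off. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $u_1\in C^\infty_c(\Sigma')$ equal $1$ on $\supp u$. Set
$$\omega_t=\chi(|y|/\rho)\,G\beta,\qquad \alpha_t=t\,u_1\chi\big(|y|/(2\rho)\big)\,\xi_0,$$
with $\rho=\rho_0$ in case (i) and $\rho=t^{-1/2}\log t$ in case (ii). Then $\alpha_t=t\xi_0$ on $\supp\omega_t$, and the errors caused by $\chi$ decay faster than any power of $t$. The densities $(t/\pi)^pG^2$ converge to the volume measure of $\Sigma'$, and the integral of $t^2|y|^6$ against them is $O(1/t)$. Hence \eqref{eq:gauss} and \eqref{eq:Dbeta} give \eqref{eq:tube}. In case (ii),
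$$\int_M|\alpha_t|^q\le C(t\rho)^q\rho^{2p}=Ct^{q/2-p}(\log t)^{q+2p},$$
which tends to zero for $q<2p$.
\end{proof}

\section{Almost minimal framed submanifolds}

In this section, we construct submanifolds for which the potential term in \eqref{eq:tube} is small.

\begin{theorem}\label{thm:almostmin}
Let $(M^n,g)$ be closed and oriented, $0\le k\le n-1$ and $\epsilon>0$. Then there is a framed immersion of a closed, possibly disconnected, $k$-manifold $\Sigma$ into $M$ with
$$\int_\Sigma(|H|^2+\kappa^2)<\epsilon\vol(\Sigma).$$
\end{theorem}

For $k=0$ we take a point. For $k=1$ we traverse $j$ times a closed geodesic, which exists by the Lyusternik--Fet theorem. Its normal holonomy lies in $SO(n-1)$, so a parallel normal frame can be closed up by rotating it at speed $O(1/j)$. From now on $k\ge2$.

We will take many $k$-spheres of a small radius $r$ and replace almost all of their area by catenoidal necks leading to other spheres. Joining spheres or sheets by catenoids is familiar from \cite{Ka,KY,BM}. Closing up a surface by pairing equidistributed boundary components is an idea from Kahn--Markovic \cite{KM}. No result of these papers is needed. Throughout this section, $C$ and the constants in $O(\cdot)$ depend only on $(M,g)$. In particular they do not depend on the number or the sizes of the necks.

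\subsection{A Euclidean model}

Fix a small $r>0$. Let $\Sph^k\subset\RR^{k+1}\subset\RR^n$ be the unit sphere, and let $E_1,\dots,E_n$ be the standard basis. For $v\in\Sph^k$ and $0<s\le4^{-k}$, put $\Pi=v^\perp\cap\RR^{k+1}$ and consider the cap
$$K(v,s)=\{y+\sqrt{1-|y|^2}\,v:\ y\in\Pi,\ |y|\le s\}.$$
Choose a smooth function $\varphi$ on $(0,s]$ with $0\le\varphi'(\rho)\le k\rho^{k-1}$, which equals $\rho^k$ near $s$ and is constant for $\rho\le(1-r^3)s$. Write this constant as $\tau^{k-1}$. Then $0<\tau^{k-1}\le s^k$, so $\tau<s/4$. Define
$$\psi(\rho)=\rho^{1-k}\varphi(\rho),\qquad w(\rho)=\int_\tau^\rho\frac{\psi}{\sqrt{1-\psi^2}},\qquad h=\sqrt{1-s^2}+w(s),$$
and the \emph{neck}
$$\mathcal N(v,s)=\{y+(h-w(|y|))v:\ y\in\Pi,\ \tau\le|y|\le s\}.$$
This hypersurface of $\RR^{k+1}$ agrees with $\Sph^k$ near $|y|=s$. Its mean curvature is
$$\rho^{1-k}(\rho^{k-1}\psi)'=\rho^{1-k}\varphi'\in[0,k].$$
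For $|y|\le(1-r^3)s$ it is a piece of one half of a catenoid, whose waist $|y|=\tau$ has centre $o=hv$.

On the catenoid we have $\psi\le\tau/\rho$, and the principal curvatures are $\psi/\rho$ and $-(k-1)\psi/\rho$. For $s/4\le\rho\le s$ we have $\psi\le4^{k-1}s\le1/4$ and $|\psi'|\le C$. It follows that $w(\rho)\le\rho$, that $h\le2$, and that the area of the neck is comparable to $s^k$. Writing $A_0$ for the second fundamental form and $\partial$ for Euclidean derivatives, we also get
\begin{gather}
|x-o|\le2|y|,\qquad |A_0|\le C/|y|\qquad\text{for }x\in\mathcal N(v,s),\label{eq:neck1}\\
|\partial_y w(|y|)|\le Cs,\qquad|\partial_y^2w(|y|)|\le C\qquad\text{for }s/4\le|y|\le s.\label{eq:neck2}
\end{gather}

By Vitali's covering theorem, applied in an open hemisphere, there are finitely many pairwise disjoint caps $K(\pm v_i,s_i)$ that cover $\Sph^k$ up to a set of area at most $r^3$. We fix them, and use the same profile, with height $h_i$, for $v_i$ and $-v_i$. A \emph{model} is a hypersurface $W$ obtained from $\Sph^k$ by replacing some of these caps by their necks. We frame it in $\RR^n$ by
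$$\nn^0=(n_W,E_{k+2},\dots,E_n),$$
where $n_W$ continues the outer unit normal of $\Sph^k$. This frame is parallel in the normal bundle. The mean curvature $H_0$ of a model satisfies
\begin{equation}\label{eq:model}
\int_W|H_0|^2\le Cr^3+C\sum_{\text{caps not replaced}}s_i^k,\qquad C^{-1}\le\vol(W)\le C .
\end{equation}

\subsection{Pairing the necks}

Let $P$ be the bundle of linear isometries $b:\RR^n\to T_xM$, with a fixed Riemannian metric. Let $\mathfrak m$ be the probability measure on $P$ given by Riemannian volume on $M$ and Haar measure on the fibres. It is invariant under the frame flows, which transport $b$ parallelly along the geodesic $\exp(tbv)$ for fixed $v\in\RR^n$.

For each $i$, choose an orthonormal basis $u_1,\dots,u_k$ of $v_i^\perp\cap\RR^{k+1}$ and consider the ordered basis
\begin{equation}\label{eq:basis}
(u_1,\dots,u_k,v_i,E_{k+2},\dots,E_n).
\end{equation}
For $b\in P$ and small $t\in\RR$, let $L$ be the differential of $\exp\circ\, b$ at $tv_i$. Let $c_i^t(b)\in P$ send the basis \eqref{eq:basis} to the Gram--Schmidt orthonormalisation of its image under $L$. By the Gauss lemma, $Lv_i$ is a unit vector orthogonal to $Lu_1,\dots,Lu_k$. Hence
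\begin{equation}\label{eq:triangular}
c_i^t(b)^{-1}L\ \text{ is upper triangular in the basis \eqref{eq:basis} and fixes }v_i .
\end{equation}
We put $c_i^\pm=c_i^{\pm rh_i}$.

\begin{lemma}\label{lem:match}
For every $\zeta>0$ there are frames $b_1,\dots,b_J\in P$ with the following property. For each $i$ there is a bijection $a\mapsto a'$ between two subsets of $\{1,\dots,J\}$, with at least $(1-Cr^3)J$ elements each, such that
$$\dist\big(c_i^+(b_a),c_i^-(b_{a'})\big)\le\zeta .$$
\end{lemma}

\begin{proof}
For small $t$, the maps $c_i^t$ form a smooth family of diffeomorphisms of $P$ with $c_i^0=\mathrm{id}$. The differential of the exponential map agrees with parallel transport up to $O(t^2)$. So $\partial_tc_i^t|_{t=0}$ is the generator of a frame flow, and the density $\vartheta_t$ of $(c_i^t)_*\mathfrak m$ with respect to $\mathfrak m$ satisfies $\partial_t\vartheta_t|_{t=0}=0$. The terms of even order cancel in the Taylor expansion of $\vartheta_t-\vartheta_{-t}$, so
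$$|\vartheta_t-\vartheta_{-t}|\le C|t|^3 .$$
The constant is uniform in $i$, because the bases \eqref{eq:basis} range over a compact set. Thus $(c_i^+)_*\mathfrak m$ and $(c_i^-)_*\mathfrak m$ differ by at most $Cr^3$ in total variation.

Partition $P$ into Borel sets $P_1,\dots,P_\Lambda$ of diameter at most $\zeta$. By the law of large numbers, there are $b_1,\dots,b_J$ such that, for all $i$, $l$ and both signs, the proportion of indices $a$ with $c_i^\pm(b_a)\in P_l$ differs from $(c_i^\pm)_*\mathfrak m(P_l)$ by at most $r^3/\Lambda$. For each $i$ and $l$, pair as many indices $a$ with $c_i^+(b_a)\in P_l$ as possible with indices $a'$ with $c_i^-(b_{a'})\in P_l$. Summing over $l$, at most $(C+2)r^3J$ indices are left over for each $i$.
\end{proof}

Let $W_a$ be the model in which $K(v_i,s_i)$ is replaced when $a$ is in the domain of the $i$-th bijection, and $K(-v_i,s_i)$ is replaced when $a$ is in its image. For each pair $a\mapsto a'$, we identify the waists of $\mathcal N(v_i,s_i)\subset W_a$ and $\mathcal N(-v_i,s_i)\subset W_{a'}$ by translation. When their centres are moved to the origin, these necks contain the two halves of one catenoid, and their normals agree along the waist.

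We obtain a smooth closed manifold $\Sigma$, which is locally a framed submanifold of $\RR^n$. Since $\sum_is_i^k\le C$, Lemma \ref{lem:match} and \eqref{eq:model} give, for this Euclidean structure,
\begin{equation}\label{eq:euclid}
\int_\Sigma|H_0|^2\le Cr^3\vol(\Sigma).
\end{equation}

\subsection{Mapping the models into the manifold}

\begin{proof}[Proof of Theorem \ref{thm:almostmin}]
We work with the metric $\tilde g=r^{-2}g$. For $\zeta$ small enough, we will construct a framed immersion $f:\Sigma\to(M,\tilde g)$ whose induced metric agrees with the Euclidean one up to $O(r^2)$, and such that
\begin{equation}\label{eq:goal}
|H|\le|H_0|+Cr^2,\qquad\kappa\le Cr^2 .
\end{equation}
By \eqref{eq:euclid}, the mean value of $|H|^2+\kappa^2$ is then at most $Cr^3$. Returning to $g$ multiplies it by $r^{-2}$. It becomes at most $Cr$, which proves the theorem.

For $b\in P$ let $F_b(x)=\exp(r\,bx)$, $|x|\le5$. The metrics $\gamma_b=F_b^*\tilde g$ satisfy
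\begin{equation}\label{eq:normal}
|\gamma_b-I|\le Cr^2|x|^2,\qquad|\partial\gamma_b|\le Cr^2|x| .
\end{equation}
To define the normal frame, we specify $n-k$ transversal vector fields. We then apply the Gram--Schmidt process to a tangent basis followed by these fields.

\medskip

\emph{Step 1: the outer and inner regions.} On $W_a$ with the parts $|y|<3s_i/4$ of its necks removed, we set $f=F_{b_a}$ and use the fields $dF_{b_a}(\nn^0)$.

For two necks paired by $a\mapsto a'$, let $c=c_i^+(b_a)$. On the parts $|y|\le s_i/2$ of both necks we set $f(x)=F_c(x-o)$, where $o=\pm h_iv_i$ is the centre of the neck in question, and we use the fields $dF_c(\nn^0)$. These data are smooth across the waist.

In both regions we are measuring a framed Euclidean submanifold with a metric $\gamma$ close to $I$. Near a given point, complete $\nn^0$ by tangent vectors to an orthogonal matrix $O$ with $|\partial O|\le C|A_0|$ at that point. Its $\gamma$-orthonormalisation is $O\,\Gamma(O^T\gamma O)$, where $\Gamma$ is smooth and $\Gamma(I)=I$. By \eqref{eq:Hkappa}, the quantities $H$ and $\kappa$ therefore differ from their Euclidean values by at most
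$$C\big(|\gamma-I|\,|A_0|+|\partial\gamma|\big).$$
In the outer region $|A_0|\le C$, so this is $O(r^2)$. In the inner region it is $O(r^2|y|)$ by \eqref{eq:neck1} and \eqref{eq:normal}. Hence \eqref{eq:goal} holds in both regions.

\medskip

\emph{Step 2: the transition region.} Consider the part $s/2\le|y|\le3s/4$ of a neck $\mathcal N(v,s)$, where $v=\pm v_i$ and $s=s_i$. Let $b$ be the frame of its model and let $c$ be as in Step 1. Put
$$T(x)=F_c^{-1}(F_b(o+x)),\qquad f_0(y)=y-w(|y|)v .$$
Let $\chi(y)$ be $0$ near $\{|y|\le s/2\}$ and $1$ near $\{|y|\ge3s/4\}$, with $|\partial^j\chi|\le Cs^{-j}$ for $j\le2$. Define
$$f_1=f_0+\chi\,\big(T(f_0)-f_0\big),\qquad \nn^1=\nn^0+\chi\,\big((\partial T)(f_0)-I\big)\nn^0 .$$
We set $f=F_c\circ f_1$ and use the fields $dF_c(\nn^1)$. These data join smoothly with those of Step 1.

Suppose first that $c=c_i^\pm(b)$ exactly, with the same sign as in $v=\pm v_i$. We write matrices in the basis \eqref{eq:basis}, with $v$ in place of $v_i$. The map $T$ fixes $0$ and is an isometry between two metrics that are $O(r^2)$-close to $I$ in $C^1$. The transformation rule for Christoffel symbols gives $|\partial^2T|\le Cr^2$. Hence
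$$T(x)=x+Sx+R(x),\qquad|S|\le Cr^2,\qquad|\partial^jR(x)|\le Cr^2|x|^{2-j}\quad(j=0,1,2).$$
By \eqref{eq:triangular}, $S$ is upper triangular and $Sv=0$. Therefore
$$f_1=f_0+\chi Sy+\chi R(f_0),\qquad Sy\in\Pi .$$
The term $\chi Sy$ can have second derivatives of size $r^2/s$. We now show that these do not affect the normal frame.

Let $B_0=(\partial f_0,\nn^0)$ and $B_1=(\partial f_1,\nn^1)$, viewed as $n\times n$ matrices. Let $U$ be the matrix with columns
$$\partial_1(\chi Sy),\ \dots,\ \partial_k(\chi Sy),\ 0,\ \chi SE_{k+2},\ \dots,\ \chi SE_n .$$
The columns of $Z=B_1-B_0-U$ are
$$\partial_l\big(\chi R(f_0)\big),\qquad \chi S(n_W-v)+\chi\,(\partial R)(f_0)\,n_W,\qquad \chi\,(\partial R)(f_0)\,E_j,$$
where $l\le k$ and $j\ge k+2$. From \eqref{eq:neck2} and $|f_0|\le2s$ we get
\begin{align*}
|B_0-I|&\le Cs, & |U|&\le Cr^2, & |Z|&\le Cr^2s,\\
|\partial B_0|&\le C, & |\partial U|&\le Cr^2/s, & |\partial Z|&\le Cr^2 .
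\end{align*}
Consequently
$$B_1(I+U)^{-1}-B_0=\big(Z-(B_0-I)U\big)(I+U)^{-1}$$
is $O(r^2)$ in $C^1$.

The matrix $I+U$ is block upper triangular, with one $k\times k$ block followed by positive diagonal entries. So $B_1$ and $B_1(I+U)^{-1}$ produce the same normal frame $\nu$ under the Gram--Schmidt process. Since $\gamma_c\circ f_1=I+O(r^2)$ in $C^1$, we conclude that $\nu=\nn^0+O(r^2)$ in $C^1$. Moreover $\partial f_1=\partial f_0+O(r^2)$, so $f_1$ is an immersion with the required induced metric. The Christoffel symbols of $\gamma_c$ are $O(r^2)$, and \eqref{eq:goal} now follows from the expressions in \eqref{eq:Hkappa} in terms of $\nabla\nu_a$.

\medskip

\emph{Step 3: the choice of $\zeta$.} For the neck in $W_a$, the equality $c=c_i^+(b_a)$ holds by definition. For the neck in $W_{a'}$, we only know that $\dist(c,c_i^-(b_{a'}))\le\zeta$. However, $r$ and the finitely many profiles were fixed before $\zeta$. The data of Step 2 depend continuously, in $C^2$, on $(b,c)$, and $P$ is compact. Hence for small $\zeta$ the conclusions of Step 2 persist with doubled constants. This finishes the proof.
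\end{proof}

\begin{remark}
One cannot replace $H$ by the full second fundamental form $A$ in Theorem \ref{thm:almostmin}. Bangert and Kuwert \cite{BK} proved that, if $M$ contains no totally geodesic surface, then every complete immersed surface has area at most $C\int|A|^2$.
\end{remark}

\section{Eigenvalue estimates on closed manifolds}

In this section, we prove the main theorem and then determine how large the potentials in it have to be.

\subsection{The diamagnetic inequality fails whenever it is non-trivial}

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a closed oriented Riemannian manifold with $n\ge2$, and let $N\in\NN$ and $\epsilon>0$. Then there are $\xi\in\Omega^1(M)$ and $t_0>0$ such that
$$\lambda^{t\xi}_{N,p}(M)<\epsilon\qquad\text{for all }1\le p\le n-1\text{ and all }|t|\ge t_0 .$$
The support of $\xi$ can be chosen to have volume less than $\epsilon$.
\end{theorem}

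\begin{proof}
By \eqref{eq:sym}, it is enough to treat $t>0$ and $1\le p\le n/2$. For each such $p$, Theorem \ref{thm:almostmin} provides a framed immersion of a closed $(n-2p)$-manifold on which $\frac14|H|^2+C_n\kappa^2$ has mean value less than $\epsilon$. Take $N$ copies $\Sigma_{p,1},\dots,\Sigma_{p,N}$ of it, and let $f$ be the resulting immersion of the disjoint union of all $\Sigma_{p,j}$.

By the multijet and Thom transversality theorems \cite[Ch.~II, \S4]{GG}, an arbitrarily $C^\infty$-small perturbation makes $f\times f$ transverse to the diagonal of $M\times M$ at all pairs of distinct points. We project the frames to the new normal bundles and orthonormalise them. The mean values stay below $\epsilon$.

The pairs $x\ne x'$ with $f(x)=f(x')$ form a compact set, as $f$ is locally injective. If $x$ and $x'$ lie on components of dimensions $k$ and $k'$, these pairs form a manifold of dimension $k+k'-n\le k-2$. So the set $Y$ of all such points $x$ is compact, and its $\rho$-neighbourhood has volume $O(\rho^2)$. The Lipschitz functions
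$$u_\rho=\min\Big\{1,\max\Big\{0,\,2-\frac{\log\dist(\cdot,Y)}{\log\rho}\Big\}\Big\},$$
taken to be $1$ on components that miss $Y$, vanish near $Y$ and tend to $1$ in $L^2$ as $\rho\to0$. Summing over dyadic shells gives $\int|du_\rho|^2=O(1/|\log\rho|)$. After smoothing, we obtain a function $u$ such that $f$ is injective on $\supp u$, and the right-hand side of \eqref{eq:tube} is less than $\epsilon$ on every $\Sigma_{p,j}$.

The compact sets $f(\Sigma_{p,j}\cap\supp u)$ are disjoint and have measure zero. Choose disjoint neighbourhoods $V_{p,j}$ of them, of total volume less than $\epsilon$. Apply Proposition \ref{prop:tube}(i) in each $V_{p,j}$, and let $\xi$ be the sum of the resulting $1$-forms. For large $t$ and each $p$, we get $N$ forms of degree $p$ with disjoint supports and with $\mathcal R^{t\xi}<\epsilon$. The min-max principle completes the proof.
\end{proof}

\begin{corollary}\label{cor:dia}
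Let $M$ be closed and oriented and let $1\le p\le n-1$. The diamagnetic inequality \eqref{eq:dia} holds for all $\alpha$ if and only if $b_p(M)\ne0$. Moreover, every number in $(0,\lambda_{j,p}(M)]$ equals $\lambda^\alpha_{j,p}(M)$ for some $\alpha$.
\end{corollary}

\begin{proof}
We have $\lambda_{1,p}(M)=0$ exactly when $b_p(M)\ne0$. Both claims follow from Theorem \ref{thm:main} and the continuity of $t\mapsto\lambda^{t\xi}_{j,p}(M)$.
\end{proof}

\begin{remark}
The infimum $0$ need not be attained. Let $M=\Sph^2$ with any metric, and let $\omega$ be a $1$-form with $\Delta^\alpha\omega=0$. Since $\Delta^\alpha$ commutes with the Hodge star operator, $d^\alpha\omega^{1,0}=0$. We can write $\alpha^{0,1}=\bar\partial\phi$. Then $e^{i\phi}\omega^{1,0}$ is a holomorphic $1$-form, so it vanishes. By conjugation $\omega^{0,1}=0$ as well.
\end{remark}

\subsection{A non-concentration estimate}

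For an endomorphism $A$ of $TM$, let $A^{[p]}$ be its extension to $p$-forms as a derivation, and put
$$\mathcal S_\omega(A)=(\mathrm{tr}A)\,|\omega|^2-2\,\mathrm{Re}\langle A^{[p]}\omega,\omega\rangle .$$
Note that $\mathcal S_\omega(\mathrm{id})=(n-2p)|\omega|^2$, and that $|\mathcal S_\omega(e\otimes e)|\le|\omega|^2$ for unit vectors $e$. The next lemma is a form of the inequality of Donnelly and Xavier \cite{DX}. It is known for forms with values in any bundle with a metric connection (see \cite{BP}, and \cite{DW} for the associated monotonicity formulas). We include the short proof.

\begin{lemma}\label{lem:DX}
Let $M$ be compact and let $\omega\in\Omega^p(M,\CC)$ vanish on $\partial M$. For every potential $\alpha$ and every real vector field $X$,
$$\int_M\mathcal S_\omega(\nabla X)\le2\int_M|X|\,|\omega|\,|D^\alpha\omega| .$$
\end{lemma}

\begin{proof}
Cartan's formula gives
$$X\lrcorner d^\alpha\omega+d^\alpha(X\lrcorner\omega)=\nabla_X\omega+(\nabla X)^{[p]}\omega+i\alpha(X)\omega .$$
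We take the real part of the product with $\omega$, which removes the last term, and integrate by parts:
$$\mathrm{Re}\int_M\big(\langle d^\alpha\omega,X\wedge\omega\rangle+\langle X\lrcorner\omega,\delta^\alpha\omega\rangle\big)=-\frac12\int_M\mathcal S_\omega(\nabla X).$$
The claim follows from $|X\wedge\omega|^2+|X\lrcorner\omega|^2=|X|^2|\omega|^2$.
\end{proof}

We deduce that a $p$-form of bounded energy cannot concentrate in codimension greater than $2p$, whatever the potential.

\begin{lemma}\label{lem:nonconc}
Let $M$ be closed and $k=n-2p>0$. There are $C,R_0>0$, depending only on $(M,g)$, with the following property. If a Borel set $E$ is covered by balls of radii $\rho_l$, then for all $\alpha$, all $\omega\in\Omega^p(M,\CC)$ with $\|\omega\|_2=1$, and all $0<R\le R_0$,
$$\int_E|\omega|^2\le CR\,\|D^\alpha\omega\|_2+CR^{-k}\sum_l\rho_l^k .$$
\end{lemma}

\begin{proof}
Fix $x\in M$ and let $\varrho=\dist(x,\cdot)$. Let $\mu(\rho)$ and $\sigma(\rho)$ be the integrals of $|\omega|^2$ and $|\omega||D^\alpha\omega|$ over $B_\rho(x)$. We apply Lemma \ref{lem:DX} to $X=\phi(\varrho)\grad(\varrho^2/2)$, with non-increasing cut-off functions $\phi$ tending to the indicator function of $[0,\rho]$. Since $\Hess(\varrho^2/2)=g+O(\varrho^2)$, we get
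$$(k-C\rho^2)\mu(\rho)\le\rho\mu'(\rho)+2\rho\,\sigma(\rho)\qquad(0<\rho\le R_0).$$
Call $x$ \emph{good} if $\sigma(\rho)\le\mu(\rho)/R$ for all $\rho\le R$. In that case $\rho^{-k}e^{C\rho^2/2+2\rho/R}\mu(\rho)$ is non-decreasing on $(0,R]$. As $\mu\le1$, this gives $\mu(\rho)\le C(\rho/R)^k$ for all $\rho>0$. A ball of radius $\rho_l$ that contains a good point lies in the ball of radius $2\rho_l$ about that point. So the good points of $E$ contribute at most $CR^{-k}\sum_l\rho_l^k$.

Every other point is the centre of a ball of radius at most $R$ on which $\mu<R\sigma$. By Besicovitch's covering theorem, these points contribute at most $CR\int_M|\omega||D^\alpha\omega|\le CR\|D^\alpha\omega\|_2$.
\end{proof}

\subsection{The critical Lebesgue exponent}

We will use the following case of the two-weight inequality of Sawyer and Wheeden \cite[Thm.~1]{SW}. Let $I_1$ be convolution with $|x|^{1-n}$ on $\RR^n$, let $2<q\le2n$, and let $a,b\ge0$ be bounded measurable functions with compact support. Suppose that every cube $Q$, of side $\ell$, satisfies
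\begin{equation}\label{eq:bump}
\ell\,\Big(\ell^{-n}\int_Qa^q\Big)^{1/q}\Big(\ell^{-n}\int_Qb^q\Big)^{1/q}\le\Lambda .
\end{equation}
Then $\|a\,I_1(b\phi)\|_2\le C(n,q)\Lambda\|\phi\|_2$ for all $\phi\in L^2(\RR^n)$. (The weights in \cite{SW} are $a^2$ and $b^{-2}$. Zeros of $b$ are removed by adding a small multiple of a Gaussian and passing to the limit.)

\begin{theorem}\label{thm:Lq}
Let $(M^n,g)$ be closed and oriented, $1\le p\le n-1$, and $q_*=2\min(p,n-p)$.
\begin{itemize}
\item[(a)] If $1\le q<q_*$, there are potentials $\alpha_m$ with $\|\alpha_m\|_q\to0$ and $\lambda^{\alpha_m}_{j,p}(M)\to0$ for every $j$.
\item[(b)] If $q\ge q_*$ and $q>2$, then $\|\alpha_m\|_q\to0$ implies $\lambda^{\alpha_m}_{j,p}(M)\to\lambda_{j,p}(M)$ for every $j$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $p\le n/2$. For (a), repeat the proof of Theorem \ref{thm:main} in the single degree $p$, with $N=m$ and $\epsilon=1/m$, using Proposition \ref{prop:tube}(ii).

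For (b), we may assume that $q\le2n$, by H\"older's inequality, and that $\alpha_m\ne0$. We first claim that every sequence of smooth $p$-forms with $\|\omega_m\|_2=1$ and $\|D^{\alpha_m}\omega_m\|_2$ bounded is precompact in $L^2$.

Let $\mathcal H$ be the projection onto harmonic forms and let $\mathcal G$ be the Green operator of $D$, so that $\mathcal H+\mathcal GD=\mathrm{id}$. The operator $\mathcal G$ has order $-1$. It is compact on $L^2$, and its kernel is bounded by $C\dist^{1-n}$. Write
$$\omega_m=\omega_m'+\omega_m'',\qquad\omega_m'=\mathcal H\omega_m+\mathcal GD^{\alpha_m}\omega_m .$$
Then $(\omega'_m)$ is precompact, and by \eqref{eq:pointwise},
\begin{equation}\label{eq:riesz}
|\omega''_m(x)|\le C\int_M\dist(x,\cdot)^{1-n}|\alpha_m|\,|\omega_m| .
\end{equation}
It suffices to show that $\omega_m''\to0$ in $L^2$. Put $k=n-2p$, $\epsilon_m=\|\alpha_m\|_q^{1/2}$ and
$$E_m=\Big\{x\in M:\ \int_{B_\rho(x)}|\alpha_m|^q>\epsilon_m^q\rho^k\ \text{ for some }\rho>0\Big\}.$$

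If $k=0$, then $E_m$ is empty for large $m$. If $k>0$, Vitali's covering lemma covers $E_m$ by balls of radii $5\rho_l$ with
$$\sum_l\rho_l^k\le\epsilon_m^{-q}\|\alpha_m\|_q^q=\epsilon_m^q .$$
In Lemma \ref{lem:nonconc} we let $m\to\infty$ and then $R\to0$, and get $\int_{E_m}|\omega_m|^2\to0$. Also $\vol(E_m)\to0$, so $\int_{E_m}|\omega'_m|^2\to0$ by precompactness. Hence $\int_{E_m}|\omega''_m|^2\to0$.

On $M\setminus E_m$ we use \eqref{eq:riesz}. The part of the kernel away from the diagonal contributes $O(\|\alpha_m\|_2)$. For the remaining part we work in finitely many compact coordinate balls $K$, with $a=1_{K\setminus E_m}$ and $b=|\alpha_m|1_K$. The left-hand side of \eqref{eq:bump} vanishes unless $Q$ contains a point $x\in K\setminus E_m$, and then $Q\cap K\subset B_{C\ell}(x)$. It is therefore at most $C\epsilon_m\ell^{1-2p/q}$ if $\ell\le1$. If $\ell\ge1$, it is at most $C\epsilon_m^2\ell^{1-2n/q}$. As $2p\le q\le2n$, condition \eqref{eq:bump} holds with $\Lambda=C\epsilon_m$. Thus $\|\omega_m''\|_{L^2(M\setminus E_m)}\le C\epsilon_m$, and the claim follows.

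Now \eqref{eq:pointwise}, applied to the span of the first $j$ eigenforms of the Hodge Laplacian, gives $\limsup_m\lambda^{\alpha_m}_{j,p}(M)\le\lambda_{j,p}(M)$. Conversely, let $\lambda$ be the limit of $\lambda^{\alpha_m}_{j,p}(M)$ along a subsequence, and take orthonormal eigenforms of $\Delta^{\alpha_m}$ for the first $j$ eigenvalues. By the claim, we may assume that they converge in $L^2$ to an orthonormal family. Let $\omega_m\to\omega$ be a fixed linear combination of them, of norm one. Since $|\alpha_m||\omega_m|\to0$ in $L^1$, we have $D^{\alpha_m}\omega_m\to D\omega$ as distributions. So $\|D\omega\|_2^2\le\lambda$, and the min-max principle gives $\lambda_{j,p}(M)\le\lambda$.
\end{proof}

\begin{remark}
The only case not decided by Theorem \ref{thm:Lq} is $q=2$ in the degrees $1$ and $n-1$.
\end{remark}

\section{Eigenvalue estimates on manifolds with boundary}

Theorem \ref{thm:main} does not extend to the Dirichlet problem. For Euclidean domains, it is shown in \cite[Subsection 6.2]{EGHP} that $\lambda^\alpha_{1,p}\ge\lambda_{1,0}-p\|d\alpha\|_\infty$, which gives no information for strong fields. Lemma \ref{lem:DX} gives a lower bound of Donnelly--Xavier type that does not involve $\alpha$ (compare \cite{BP}). The new point of the next theorem is that this bound is optimal on balls, for every eigenvalue.

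\begin{theorem}\label{thm:ball}
Let $1\le p\le n-1$ and $j\ge1$. The Dirichlet eigenvalues of a geodesic ball $B_R$ satisfy
$$\inf_\alpha\lambda^\alpha_{j,p}(B_R)=
\begin{cases}
\frac14(n-2p)^2R^{-2}&\text{if }B_R\subset\RR^n,\\[2pt]
\frac14(n-2p)^2\cot^2R&\text{if }B_R\subset\Sph^n\text{ and }R\le\pi/2 .
\end{cases}$$
\end{theorem}

\begin{proof}
By \eqref{eq:sym}, we may assume that $k=n-2p\ge0$. Let $\mathrm{sn}(\rho)$ be $\rho$ in the first case and $\sin\rho$ in the second, and let $\varrho$ be the distance to the centre. The field $X=\mathrm{sn}(\varrho)\grad\varrho$ satisfies $\nabla X=\mathrm{sn}'(\varrho)\,\mathrm{id}$. Lemma \ref{lem:DX} gives
$$k\,\mathrm{sn}'(R)\,\|\omega\|_2^2\le2\,\mathrm{sn}(R)\,\|\omega\|_2\,\|D^\alpha\omega\|_2,$$
which is the lower bound.

For the upper bound, let $k\ge1$ and choose a totally geodesic $(k+1)$-dimensional subspace through the centre. The sphere of radius $\rho<R$ about the centre in this subspace has $|H|=k\,\mathrm{sn}'(\rho)/\mathrm{sn}(\rho)$, and it has a normal frame with $\kappa=0$. We apply Proposition \ref{prop:tube} with $u=1$ in disjoint neighbourhoods of $j$ such spheres, add the potentials, and use the min-max principle. Letting the radii tend to $R$ gives the result. If $k=0$, we use $j$ distinct points instead.
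\end{proof}

\begin{example}[Unit ball in $\RR^3$]
Without a magnetic field, the first Dirichlet eigenvalue on $1$-forms is $\pi^2$. A magnetic potential can bring any given number of eigenvalues arbitrarily close to $1/4$, but none below $1/4$.
\end{example}

\end{document}
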